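\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\OT}[1]{{\sf OT}_{#1}}
\newcommand{\LOT}[1]{{\sf LOT}_{#1}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\TT}{\mathcal{T}}

\title{A Short Proof of the Goaoc--Welzl Theorem\\ on Convex Hulls of Random Order Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of two results of Goaoc and Welzl on simple planar order types:
\begin{enumerate}[label=(\alph*)]
\item A uniformly random order type of size $n$ has $4+o(1)$ extreme points in expectation. With labels, the expectation is $4-\frac{8}{n^2-n+2}$ and the variance is below $3$.
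\item With high probability, the order type of $n$ independent points, Gaussian or uniform in a convex body, falls into a vanishing fraction of all order types.
\end{enumerate}
The difficult part is the unlabeled case of (a). Its original proof uses Hadwiger's transversal theorem, the hairy ball theorem, Klein's analysis of rotation groups and Warren's bound on sign patterns. We replace all of this by one observation: an order type with a nontrivial symmetry can be recovered after deleting an extreme point, given three marked extreme points and one bit. The error term improves from $O(n^{-1/2+\varepsilon})$ to $O(n^{-2})$.

\paragraph{keywords} order type; convex hull; symmetry; encoding argument; random polytope.
\end{abstract}

\section{Introduction}

Many algorithms on planar point sets ask only one kind of question about their input: do three given points make a left or a right turn? Inputs that give the same answers cannot be told apart by such an algorithm. It is therefore of interest to know what a typical list of answers looks like, and whether random points produce one.

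\bigskip

Let $p_1,\ldots,p_n\in\RR^2$, $n\ge3$, be in \emph{general position}, that is, with no three on a line. For distinct \emph{labels} $i,j,k\in[n]=\{1,\ldots,n\}$, let $\chi(i,j,k)$ be $+1$ if the triangle $p_ip_jp_k$ is counterclockwise, and $-1$ otherwise. A map $\chi$ that arises in this way is a (simple) \emph{labeled order type}, and the points \emph{realize} it. An \emph{order type} is a labeled order type up to permutation of the labels. We write $\LOT n$ and $\OT n$ for the sets of labeled order types and of order types of size $n$.

A label $a$ is \emph{extreme} if $p_a$ is a vertex of the convex hull. This holds if and only if there is a label $b\neq a$ with $\chi(a,b,x)=+1$ for all $x\notin\{a,b\}$. Hence the number $h$ of extreme points is a function on $\LOT n$ and on $\OT n$.

\subsection{Main results}

We reprove Theorems~1.1--1.3 of Goaoc and Welzl~\cite{GW}, and keep their numbering. As in~\cite{GW}, a sequence of probability measures $\mu_n$ on $\OT n$ \emph{exhibits concentration} if there are sets $A_n\subseteq\OT n$ with $\mu_n(A_n)\to1$ and $|A_n|/|\OT n|\to0$; likewise for $\LOT n$.

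\begin{theorem}\label{t:conc}
Let $\mu$ be a non-degenerate Gaussian measure on $\RR^2$, or the uniform measure on a compact convex set with nonempty interior. The distributions of the order type, and of the labeled order type, of $n$ independent points drawn from $\mu$ exhibit concentration.
\end{theorem}

\noindent
In~\cite{GW} the convex set is assumed to be smooth or a polygon. The reason for concentration is that these samples have many extreme points, whereas most order types have few.

\begin{theorem}\label{t:lab}
For $n\ge3$ and $\chi$ uniform in $\LOT n$, the variable $h(\chi)$ has expectation $4-\frac{8}{n^2-n+2}$ and variance less than $3$.
\end{theorem}

\begin{theorem}\label{t:unlab}
For $\omega$ uniform in $\OT n$, the variable $h(\omega)$ has expectation $4+O(n^{-2})$.
\end{theorem}

\noindent
The error term obtained in~\cite{GW} is $O(n^{-1/2+\varepsilon})$ for every $\varepsilon>0$.

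\subsection{Approach and a further result}

The averages in Theorems~\ref{t:lab} and~\ref{t:unlab} differ only because order types with symmetries have fewer labelings. We show that these order types contribute little, by comparing sizes $n$ and $n-1$. On the one hand, there are $\Omega(n^4)$ ways to add a point to a labeled order type. On the other hand, a symmetry that moves a point $p$ keeps a copy of nearly every orientation involving $p$ among the triples that avoid $p$, so that almost nothing is lost when $p$ is deleted. The same comparison gives:

\begin{theorem}\label{t:rigid}
The proportion of order types of size $n$ that have a nontrivial symmetry is $O(n^{-2})$.
\end{theorem}

Apart from textbook facts, the only result we quote is the zone theorem for lines. As in~\cite{GW}, it serves to bound the variance. Without it, our argument still proves Theorem~\ref{t:conc}, the expectation in Theorem~\ref{t:lab}, and Theorem~\ref{t:unlab} with error $O(1/n)$.

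\subsection{Related work}

\subsubsection{The original proof}

Goaoc and Welzl average $h$ over projective equivalence classes, whose members correspond to the cells of an arrangement of great circles. For labeled order types they also record a direct version of this argument, due to Padrol~\cite[\S4.3]{GW}. Our proof of Theorem~\ref{t:lab} is that argument written out in full, and we claim no novelty for it.

Without labels, different cells may give the same order type. To control this, \cite[\S\S3, 5, 6]{GW} shows that every nontrivial projective symmetry has exactly two poles, by means of Hadwiger's transversal theorem and the hairy ball theorem. The orbits of poles are then determined following Klein, and the classes with large symmetry groups are counted using Warren's theorem. A version of Theorem~\ref{t:rigid} with $O(1/n)$ is implicit in that analysis. Our Section~\ref{s:unlab} replaces these steps. We know of no other proof of Theorem~\ref{t:unlab}. The further results of~\cite{GW} (classification of symmetry groups, excluded patterns, higher-dimensional and abstract versions) are neither used nor reproved here.

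\subsubsection{Counting order types and their symmetries}

That a symmetry is determined by the image of one extreme point goes back to the canonical orderings of Goodman and Pollack~\cite{GP83}; see also Aloupis et al.~\cite{AILOW}. Lemma~\ref{l:grow} is the inductive step of the classical lower bound on $|\LOT n|$~\cite{GP86}; see~\cite{ACGG} for a recent account. Showing that symmetric objects are rare because they have short descriptions is a familiar strategy, as for graphs~\cite{ER}. Our contribution is the particular description in Proposition~\ref{p:code}.

\subsubsection{Random polytopes}

Theorem~\ref{t:conc} was conjectured for the square by Devillers et al.~\cite{DDGG}. Its proof in~\cite{GW} quotes estimates for the mean and the variance of the number of vertices of random polytopes. We only need this number to tend to infinity in probability. We check this with a crude form of the cap arguments that are standard in that field~\cite{RS,BL}.

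\subsection{Open problems}

We have no reason to think that the exponent in Theorem~\ref{t:rigid} is the right one.

\begin{question}
Does the proportion of order types with a nontrivial symmetry decay faster than every power of $n$?
\end{question}

\noindent
One would also like an analogue of Theorem~\ref{t:unlab} in $\RR^d$. Our treatment of symmetries of order~$2$ is specific to the plane. For abstract order types, where Rote~\cite{Rote} notes that convergence to $4$ has not been proved, we expect the method to apply but do not pursue this here.

\subsection{Paper organization}

Section~\ref{s:back} collects background. Section~\ref{s:lab} proves Theorem~\ref{t:lab}, Section~\ref{s:unlab} proves Theorems~\ref{t:unlab} and~\ref{t:rigid}, and Section~\ref{s:conc} proves Theorem~\ref{t:conc}.

\section{Background}\label{s:back}

\subsection{Symmetries and radial orders}

A \emph{symmetry} of $\chi\in\LOT n$ is a permutation $g$ of $[n]$ with $\chi(g(i),g(j),g(k))=\chi(i,j,k)$ for all distinct $i,j,k$. The symmetries form a group $\Aut(\chi)$. By the orbit-stabilizer theorem, the order type of $\chi$ has $n!/|\Aut(\chi)|$ labelings. Thus, for every function $f$ of the order type,
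\begin{equation}\label{eq:weights}
n!\sum_{\omega\in\OT n}f(\omega)=\sum_{\chi\in\LOT n}|\Aut(\chi)|\,f(\chi).
\end{equation}

Let $a$ be extreme in $\chi$. Seen from $p_a$, the other points lie in a wedge of angle less than $\pi$, so
\[ x<_a y \iff \chi(a,x,y)=+1 \]
defines a linear order on $[n]\setminus\{a\}$, the \emph{radial order} at $a$. The following facts are immediate.
\begin{enumerate}[label=(R\arabic*)]
\item\label{r:hull} The first and last elements of $<_a$ are the two neighbors of $a$ on the convex hull. In the list formed by $a$ followed by $<_a$, the extreme labels appear in their counterclockwise order along the hull.
\item\label{r:rank} If $g$ is a symmetry, then $g(a)$ is extreme, and $g$ maps the $i$th element of $<_a$ to the $i$th element of $<_{g(a)}$. In particular, a symmetry that fixes an extreme label is the identity.
\end{enumerate}

\subsection{Arrangements of great circles}

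Consider $n\ge4$ great circles on the unit sphere, no three through a common point. They form $n(n-1)$ vertices and $2n(n-1)$ edges, hence $N=n^2-n+2$ cells by Euler's formula. Each cell $c$ is convex, so it has at most one edge on each circle. Writing $|c|$ for its number of edges, we have
\begin{equation}\label{eq:first}
\sum_c|c|=4n(n-1)=4N-8.
\end{equation}
For the second moment we use the following theorem of Bern, Eppstein, Plassmann and Yao.

\begin{theorem}[Zone theorem~\cite{BEPY}]\label{t:zone}
Let $\ell$ be one of $m+1$ lines in general position in $\RR^2$, $m\ge2$. The numbers of edges of the cells that have an edge on $\ell$ add up to at most $\frac{19}{2}m-1$.
\end{theorem}

\begin{lemma}\label{l:second}
We have $\sum_c|c|^2\le19N-74$.
\end{lemma}

\begin{proof}
Fix an ordered pair $(C,D)$ of distinct circles. Central projection turns each open hemisphere bounded by $D$ into a plane with $n-1$ lines in general position. Each cell keeps all its edges, except the one on $D$ if there is one. By Theorem~\ref{t:zone}, the cells with an edge on $C$ keep at most $19(n-2)-2$ edges in total. When we sum over all pairs $(C,D)$, a cell $c$ contributes $(n-1)|c|-(|c|-1)$ for each of its $|c|$ choices of $C$. Hence
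\[ (n-2)\sum_c|c|^2+\sum_c|c|\le n(n-1)(19n-40). \]
By~\eqref{eq:first} and $n(n-1)\ge6(n-2)$, we get
\[ \sum_c|c|^2\le19n(n-1)-\frac{6n(n-1)}{n-2}\le19n(n-1)-36=19N-74.\qedhere \]
\end{proof}

\section{Labeled order types: averaging over cells}\label{s:lab}

The group $\{\pm1\}^n$ acts on the sign maps on triples by $\chi^s(i,j,k)=s_is_js_k\,\chi(i,j,k)$. For $n\ge4$ this action is free. Indeed, suppose that $s_is_js_k=1$ for all triples. Comparing triples with two common labels shows that all $s_i$ are equal, and therefore equal to $1$.

Let $\chi\in\LOT n$ be realized by $p_1,\ldots,p_n$ and put $v_i=(p_i,1)\in\RR^3$, so that $\chi(i,j,k)$ is the sign of $\det(v_i,v_j,v_k)$. Call $s\in\{\pm1\}^n$ \emph{feasible} if some unit vector $u$ satisfies $s_i\langle u,v_i\rangle>0$ for all~$i$. These vectors $u$ then form a cell $c_s$ of the arrangement of the great circles orthogonal to the $v_i$, and $s\mapsto c_s$ is a bijection from the feasible vectors to the cells. No three of the circles meet, since any three of the $v_i$ are linearly independent.

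\begin{lemma}\label{l:cells}
We have $\chi^s\in\LOT n$ if and only if $s$ is feasible, and then $h(\chi^s)=|c_s|$.
\end{lemma}

\begin{proof}
Put $w_i=s_iv_i$, so that $\chi^s(i,j,k)$ is the sign of $\det(w_i,w_j,w_k)$.

Let $s$ be feasible. Rotate $\RR^3$ so that $u=(0,0,1)$, and scale each $w_i$ by a positive factor to make its last coordinate $1$. This gives a realization of $\chi^s$. Its $i$th point is extreme if and only if some linear form is negative on $w_i$ and positive on all other $w_j$. This says that $s$ stays feasible when $s_i$ is flipped, that is, that $c_s$ has an edge on the $i$th circle.

Now let $s$ be infeasible. Then the origin lies in the convex hull of the $w_i$, and by Carath\'eodory's theorem in the convex hull of four of them. As any three are independent, these four have a unique linear dependency up to scaling, and its coefficients are nonzero and of equal sign. By Cramer's rule, this property of four vectors depends only on the signs of their $3\times3$ determinants. Vectors with last coordinate $1$ cannot have it, so $\chi^s\notin\LOT n$.
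\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lab}]
For $n=3$ we always have $h=3$, as claimed. For $n\ge4$, partition $\LOT n$ into its intersections with the orbits of $\{\pm1\}^n$. By freeness and Lemma~\ref{l:cells}, each part is in bijection with the $N$ cells of an arrangement, with $h$ corresponding to the number of edges. By~\eqref{eq:first} and Lemma~\ref{l:second}, on each part $h$ has average $4-8/N$ and $h^2$ has average at most $19-74/N$. The same then holds on $\LOT n$, and the variance is at most
\[ 19-\frac{74}{N}-\Bigl(4-\frac8N\Bigr)^2=3-\frac{10}{N}-\frac{64}{N^2}<3.\qedhere \]
\end{proof}

\section{Unlabeled order types: deleting one point}\label{s:unlab}

Let $\TT_n$ be the set of triples $(\chi,g,a)$ such that $\chi\in\LOT n$, $g$ is a nontrivial symmetry of $\chi$, and $a$ is extreme in $\chi$. Thus
\[ |\TT_n|=\sum_{\chi\in\LOT n}\bigl(|\Aut(\chi)|-1\bigr)\,h(\chi). \]
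We show that $|\TT_n|$ is small compared to $|\LOT n|$ by relating both to $\LOT{n-1}$.

\subsection{Recovering a point from a symmetry}

\begin{proposition}\label{p:code}
For $n\ge4$, we have $\displaystyle|\TT_n|\le2n\sum_{\chi'\in\LOT{n-1}}h(\chi')^3$.
\end{proposition}

\begin{proof}
Let $(\chi,g,a)\in\TT_n$ and put $b=g(a)$. Let $p$ be the first element of $<_a$, unless this is $b$, in which case let $p$ be the last one. Put $r=g^{-1}(p)$. By~\ref{r:hull} and~\ref{r:rank}, the labels $a,b,p,r$ are extreme and $r\ne p$. Also $r\ne a$, because $b\ne p$. Let $\chi'$ be the restriction of $\chi$ to $[n]\setminus\{p\}$. The labels $a,b,r$ differ from $p$, and they remain extreme in $\chi'$. We record
\[ p,\qquad \chi',\qquad a,\ b,\ r,\qquad\text{and whether $p$ is first or last in $<_a$.} \]
The number of possible records is at most the claimed bound. It remains to show that the record determines $g$ and $\chi$.

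\medskip\noindent\emph{Recovering $g$.}
The map $\chi'$ gives the orders $<_a$ and $<_b$, except for the position of $p$ in each. Its position in $<_a$ is recorded. Since $g(a)=b$ and $g(r)=p$, its position in $<_b$ equals the position of $r$ in $<_a$, by~\ref{r:rank}. So both orders are known, and they determine $g$, again by~\ref{r:rank}.

\medskip\noindent\emph{Recovering $\chi$.}
Let $O$ be the orbit of $p$ under $g$; it consists of at least two labels, all extreme. Let $X$ be a set of three labels. If $g^{-i}(p)\notin X$ for some $i$, then $g^i(X)$ avoids $p$, so $\chi'$ gives the orientation of $g^i(X)$ and hence that of $X$. Otherwise $O\subseteq X$, and there are two cases.
\begin{itemize}
\item If $|O|=3$, then $X=O$ consists of extreme labels. Its orientation is read off $<_a$ by~\ref{r:hull}.
\item If $|O|=2$, then $g$ swaps $p$ and $r$, so $\chi(r,p,g(y))=-\chi(r,p,y)$ for all $y\notin O$. Thus $g$ exchanges the labels before $p$ and the labels after $p$ in $<_r$, and $p$ is the middle element of~$<_r$. Together with $\chi'$, this determines $<_r$, and therefore the orientation of $X$, which contains $r$.\qedhere
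\end{itemize}
\end{proof}

\subsection{Adding a point}

\begin{lemma}\label{l:grow}
For $n\ge5$, we have $|\LOT n|\ge3\binom{n-1}{4}\,|\LOT{n-1}|$.
\end{lemma}

\begin{proof}
Realize $\chi'\in\LOT{n-1}$ and draw the lines through all pairs of points. After a small generic perturbation of the points, no line is horizontal, no two are parallel, and no three meet except at one of the points. The pairs of lines spanned by four distinct points then give $3\binom{n-1}{4}$ distinct crossings. Each crossing is the unique lowest point of the closure of some cell, so there are at least that many cells. Placing $p_n$ in different cells gives different elements of $\LOT n$ that restrict to $\chi'$.
\end{proof}

\subsection{Comparing the two averages}

\begin{proof}[Proof of Theorems~\ref{t:unlab} and~\ref{t:rigid}]
Let $n\ge5$. On $\LOT{n-1}$ we have $h^3\le nh^2$, and $h^2$ has average at most $19$ by Theorem~\ref{t:lab}. Proposition~\ref{p:code} and Lemma~\ref{l:grow} therefore give
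\begin{equation}\label{eq:small}
\frac{|\TT_n|}{|\LOT n|}\le\frac{38\,n^2}{3\binom{n-1}{4}}=O(n^{-2}).
\end{equation}
Let $\bar h=4-\frac{8}{n^2-n+2}$. The function $h-\bar h$ sums to zero over $\LOT n$, and $|h-\bar h|\le h$ because $h\ge3$. So~\eqref{eq:weights} yields
\[ n!\,\Bigl|\sum_{\omega\in\OT n}\bigl(h(\omega)-\bar h\bigr)\Bigr|
=\Bigl|\sum_{\chi\in\LOT n}\bigl(|\Aut(\chi)|-1\bigr)\bigl(h(\chi)-\bar h\bigr)\Bigr|\le|\TT_n|. \]
Divide by $n!\,|\OT n|\ge|\LOT n|$ and apply~\eqref{eq:small}. The average of $h$ over $\OT n$ is then $\bar h+O(n^{-2})=4+O(n^{-2})$, which is Theorem~\ref{t:unlab}.

If $\Aut(\chi)$ is nontrivial, then $|\Aut(\chi)|\le(|\Aut(\chi)|-1)\,h(\chi)$. By~\eqref{eq:weights}, at most $|\TT_n|/n!$ order types have a nontrivial symmetry, and Theorem~\ref{t:rigid} follows in the same way.
\end{proof}

\noindent\textbf{Remark.} If we use $h^3\le n^2h$ instead, then only the expectation from Theorem~\ref{t:lab} is needed, and~\eqref{eq:small} becomes $O(1/n)$. This proves the bound of~\cite[Theorem~1.3]{GW} without the zone theorem.

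\section{Concentration for random point sets}\label{s:conc}

A halfplane that meets a finite set contains one of its extreme points. So we look for many halfplanes that are likely to meet the sample, but not in a common point.

\begin{lemma}\label{l:caps}
Let $\mu$ be as in Theorem~\ref{t:conc}, and fix an integer $k\ge3$ and a real $t\ge1$. For all large $n$ there are halfplanes $H_1,\ldots,H_k$ with $\mu(H_i)\ge t/n$ for all $i$, and $\mu(H_i\cap H_j)\le1/(tn)$ for all $i<j$.
\end{lemma}

\begin{proof}
The statement is invariant under affine bijections. We distinguish three cases.

\medskip\noindent\emph{A convex set $K$ that is not a polygon.}
Then $K$ has infinitely many extreme points. Choose $k$ of them, $z_1,\ldots,z_k$, and disjoint open disks $D_i\ni z_i$. The compact convex hull of $K\setminus D_i$ misses $z_i$, so some halfplane $H_i$ has $z_i$ in its interior and satisfies $H_i\cap K\subseteq D_i$. The sets $H_i\cap K$ are disjoint, and their measures are positive and independent of $n$.

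\medskip\noindent\emph{A polygon $K$.}
We may assume that $K$ has area $1$, lies in the quadrant $Q=[0,\infty)^2$, and coincides with $Q$ near the origin. Put $\delta=\sqrt{2t/n}$, $M=2t^2$ and $H_i=\{(x,y)\mid M^{-i}x+M^iy\le\delta\}$. The triangle $H_i\cap Q$ has area $t/n$, and it lies in $K$ for large $n$. For $i<j$, the set $H_i\cap H_j\cap Q$ lies in the rectangle $[0,\delta M^i]\times[0,\delta M^{-j}]$, whose area is at most $\delta^2/M=1/(tn)$.

\medskip\noindent\emph{A Gaussian measure.}
We may assume that $\mu$ is standard. Let $\Psi(R)$ be the probability that a standard normal variable exceeds $R$. Choose $R$ with $\Psi(R)=t/n$, so that $R\to\infty$ with $n$. Take equally spaced unit vectors $u_1,\ldots,u_k$ and put $H_i=\{z\mid\langle z,u_i\rangle\ge R\}$. On $H_i\cap H_j$ we have $\langle z,u_i+u_j\rangle\ge2R$, while $\|u_i+u_j\|\le2\cos(\pi/k)$. Hence $\mu(H_i\cap H_j)\le\Psi\bigl(R/\cos(\pi/k)\bigr)=o(\Psi(R))=o(1/n)$.
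\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conc}]
Let $Z_n$ be the number of extreme points among $n$ independent points drawn from $\mu$, and take the halfplanes of Lemma~\ref{l:caps}. If every $H_i$ contains a sample point and no $H_i\cap H_j$ does, then $Z_n\ge k$. By the union bound,
\[ \limsup_{n\to\infty}\mathbb{P}[Z_n<k]\le ke^{-t}+\binom k2\frac1t. \]
Letting $t\to\infty$ shows that $\mathbb{P}[Z_n\ge k]\to1$ for every fixed $k$. So there is a sequence $k_n\to\infty$ with $\mathbb{P}[Z_n\ge k_n]\to1$.

Let $A_n$ be the set of (labeled) order types of size $n$ with $h\ge k_n$. The sample falls in $A_n$ with probability tending to $1$. By Markov's inequality and Theorem~\ref{t:unlab} (Theorem~\ref{t:lab} in the labeled case), $A_n$ makes up a fraction $O(1/k_n)\to0$ of all (labeled) order types of size $n$.
\end{proof}

\end{document}
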